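\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nw}{N_{\mathrm{weak}}}
\newcommand{\Ns}{N_{\mathrm{strong}}}
\allowdisplaybreaks

\begin{document}

\title[Weighted inequalities for Riesz potentials]
{A short proof of weighted norm inequalities for Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the mixed $A_p$-$A_\infty$
estimates and the separated log and loglog bump theorems of Cruz-Uribe
and Moen for Riesz potentials. It covers the weak and strong type
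inequalities together, for all $1<p<q<\infty$. We split the function at
a single cube and absorb the operator norm, which leaves only a
numerical series to be summed. No dyadic grids, sparse operators,
testing theorems or maximal inequalities are used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main
results of Cruz-Uribe and Moen~\cite{CM1} on the Riesz potential
\[
I_\al f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\al}}\,dy,\qquad 0<\al<n.
\]
For a pair of weights $(u,\sigma)$, these results are bounds for the
operator norms
\[
\Nw=\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{q,\infty}(u)},
\qquad
\Ns=\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{q}(u)}.
\]

The first group of results refines the one weight theorem of
Muckenhoupt and Wheeden~\cite{MW} and its sharp form, due to Lacey,
Moen, P\'erez and Torres~\cite{LMPT}. Let
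\begin{gather*}
[u,\sigma]_{A^\al_{p,q}}
=\sup_Q |Q|^{\frac\al n-1}u(Q)^{\frac1q}\sigma(Q)^{\frac1{p'}},\\
[u]_{A_\infty'}=\sup_Q\frac1{u(Q)}\int_Q M(\chi_Qu)\,dx,
\end{gather*}
where $M$ is the uncentered Hardy--Littlewood maximal operator over
cubes. The second quantity is the Fujii--Wilson constant, and we write
$u\in A_\infty$ when it is finite.

\begin{theorem}\label{thm:mixed}
Let $0<\al<n$ and $1<p<q<\infty$. If $u\in A_\infty$, then
\[
\Nw\lesssim [u,\sigma]_{A^\al_{p,q}}[u]_{A_\infty'}^{\frac1{p'}}.
\]
If also $\sigma\in A_\infty$, then
\[
\Ns\lesssim [u,\sigma]_{A^\al_{p,q}}
\Big([u]_{A_\infty'}^{\frac1{p'}}+[\sigma]_{A_\infty'}^{\frac1q}\Big).
\]
\end{theorem}

\begin{remark}
Suppose $\frac1p-\frac1q=\frac\al n$, and let $s(p)=1+\frac q{p'}$.
Then $1-\frac\al n=\frac1q+\frac1{p'}$, so
$[u,\sigma]_{A^\al_{p,q}}=[u,\sigma]_{A_{s(p)}}^{1/q}$. In this case
Theorem~\ref{thm:mixed} is \cite[Theorem~1.4]{CM1}. The choice $u=w^q$,
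$\sigma=w^{-p'}$ gives the one weight version, \cite[Theorem~1.2]{CM1}.
\end{remark}

In the second group of results the $A_\infty$ hypothesis is replaced by
a bump condition of the kind introduced by P\'erez~\cite{P94}. Let
$\Phi$ be a Young function, that is, a continuous, convex, strictly
increasing function on $[0,\infty)$ with $\Phi(0)=0$ and
$\Phi(t)/t\to\infty$ as $t\to\infty$. Put
\[
\|g\|_{\Phi,Q}=\inf\Big\{\lambda>0:\int_Q\Phi(|g|/\lambda)\,dx\le|Q|\Big\},
\]
and write $\|g\|_{r,Q}$ when $\Phi(t)=t^r$. For two Young functions
$\Phi$ and $\Psi$, the separated bump constants are
\begin{align*}
K_\Phi&=\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}
\|u^{\frac1q}\|_{\Phi,Q}\|\sigma^{\frac1{p'}}\|_{p',Q},\\
K^*_\Psi&=\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}
\|u^{\frac1q}\|_{q,Q}\|\sigma^{\frac1{p'}}\|_{\Psi,Q}.
\end{align*}

\begin{theorem}\label{thm:bump}
Let $0<\al<n$ and $1<p<q<\infty$. Suppose that for all $t\ge0$,
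\[
\Phi(t)\ge t^q\log(e+t)^\beta,\qquad
\Psi(t)\ge t^{p'}\log(e+t)^\gamma,
\]
where $\beta>q/p'$ and $\gamma>p'/q$. Then
\[
\Nw\lesssim K_\Phi,\qquad \Ns\lesssim K_\Phi+K^*_\Psi.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:bump} contains all four bump theorems of \cite{CM1}
(Theorems 1.9, 1.12, 1.14 and 1.15). Each of them assumes
$\frac{p'}{q'}(1-\frac\al n)\ge1$, which forces $p<q$. They concern the
log bump $\Phi(t)=t^q\log(e+t)^{q-1+\delta}$ with $\delta>0$, the
loglog bump
\[
\Phi(t)=t^q\log(e+t)^{q-1}\log\log(e^e+t)^{q-1+\delta}
\]
with $\delta$ large, and the functions $\Psi$ obtained by replacing $q$
with $p'$. Since $p<q$, we have $q-1=q/q'>q/p'$ and $p'-1=p'/p>p'/q$.
So Theorem~\ref{thm:bump} applies with $\beta=q-1$ and $\gamma=p'-1$,
for every $\delta\ge0$.
\end{remark}

What we offer is a new proof; the statements, in the full range $p<q$,
are due to Cruz-Uribe and Moen~\cite{CM2}. The original argument
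in~\cite{CM1} passes to sparse dyadic operators, applies the testing
theorem of Lacey, Sawyer and Uriarte-Tuero~\cite{LSU}, and estimates
the testing constants by a corona decomposition. The closest work to
ours is \cite{CM2}, which avoids the corona decomposition. It uses
shifted dyadic grids and the global form of the testing theorem to
reduce to two weight bounds for the fractional maximal operator, and it
then proves those bounds. Other treatments of mixed and separated bump
estimates \cite{FH,RS}, including the recent ones in \cite{LW,Z}, also
rely on a testing theorem. Much of the difficulty lies in that theorem:
its strong type part is proved in \cite{LSU} using Whitney
decompositions, a maximum principle and principal cubes.

Our proof runs as follows. Normalize $f^p\sigma\,dx$ to have total mass
one, and take a nearly smallest cube $Q$ that carries mass at least
$\eps$. The cube $4Q$ then has mass at most $8^n\eps$, and
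$\R^n\setminus Q$ has mass at most $1-\eps$. Points that do not lie
together in one of these two sets are far apart, and their interaction
is handled by H\"older's inequality. On the two sets themselves we use
the operator norm. It can be absorbed because
\[
(8^n\eps)^{q/p}+(1-\eps)<1
\]
when $p<q$ and $\eps$ is small.

This argument proves Theorem~\ref{thm:tail} below, which is itself a
known result. Its weak type part is due to Gabidzashvili and
Kokilashvili~\cite{GK}, and its strong type part follows by combining
theirs with Sawyer's theorem~\cite{S}; see \cite{SW,GGK,LSU}. The idea
of approaching the results of \cite{CM1} through such global conditions
comes from \cite{CM2}. The gain obtained by dividing the mass of
$|f|^p$ when $p<q$ is the mechanism of the Christ--Kiselev
lemma~\cite{CK}. Locating a fixed share of the mass and then using
strict subadditivity is familiar from Lions' concentration-compactness
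method~\cite{L}. We are not aware of an earlier proof of
Theorem~\ref{thm:tail} along these lines. The argument gives nothing
when $p=q$, a case that is also excluded from the theorems of
\cite{CM1} listed above.

\subsection*{Organization}
Section~\ref{sec:tail} contains the splitting argument. We deduce
Theorem~\ref{thm:mixed} in Section~\ref{sec:mixed} and
Theorem~\ref{thm:bump} in Section~\ref{sec:bump}. We end by showing
that the method also reaches the general Young functions of~\cite{CM2}.

A weight is a non-negative, locally integrable function, and
$u(E)=\int_Eu\,dx$. Cubes are half open and parallel to the axes. A
cube $Q$ has side length $\ell(Q)$, and $\lambda Q$ is the concentric
cube of side length $\lambda\ell(Q)$. We always write
\[
Q_k=2^kQ,\qquad k\ge0.
\]
We use the convention $0\cdot\infty=0$. Implicit constants depend only
on $n$, $\al$, $p$, $q$ and the parameters of the Young functions.
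Theorem numbers in \cite{CM1} refer to the version dated November 8,
2012.

\section{A tail condition for Riesz potentials}\label{sec:tail}

Define
\begin{align*}
T&=\sup_Q\,u(Q)^{\frac1q}
\bigg(\sum_{k\ge0}|Q_k|^{(\frac\al n-1)p'}\sigma(Q_k)\bigg)^{\frac1{p'}},\\
T^*&=\sup_Q\,\sigma(Q)^{\frac1{p'}}
\bigg(\sum_{k\ge0}|Q_k|^{(\frac\al n-1)q}u(Q_k)\bigg)^{\frac1q}.
\end{align*}
The substitution
\begin{equation}\label{eqn:dual}
(u,\sigma,p,q)\mapsto(\sigma,u,q',p')
\end{equation}
turns $T$ into $T^*$ and $K_\Psi$ into $K_\Psi^*$. It preserves
$[u,\sigma]_{A^\al_{p,q}}$ and the inequality $p<q$. In the later
sections, therefore, we will only have to estimate $T$.

\begin{theorem}\label{thm:tail}
If $0<\al<n$ and $1<p<q<\infty$, then
\[
\Nw\lesssim T,\qquad \Ns\lesssim T+T^*.
\]
\end{theorem}

We prove both inequalities at once. For the first, let $A=T$ and
\[
\|F\|=\sup_{t>0}t\,u(\{|F|>t\})^{1/q}.
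\]
For the second, let $A=T+T^*$ and $\|F\|=\|F\|_{L^q(u)}$. In both
cases, for $F,G\ge0$,
\begin{equation}\label{eqn:max}
\|\max(F,G)\|^q\le\|F\|^q+\|G\|^q,
\end{equation}
because $\{\max(F,G)>t\}=\{F>t\}\cup\{G>t\}$.

We need two lemmas. The first selects the cube.

\begin{lemma}\label{lem:cube}
Let $\nu$ be an absolutely continuous probability measure on $\R^n$,
and let $0<\eps<1$. Then there is a cube $Q$ such that $\nu(Q)\ge\eps$
and $\nu(4Q)\le8^n\eps$.
\end{lemma}

\begin{proof}
Let $r=\inf\{\ell(Q):\nu(Q)\ge\eps\}$. It is finite since $\eps<1$, and
positive by absolute continuity. Choose $Q$ with $\nu(Q)\ge\eps$ and
$\ell(Q)<2r$. Then $4Q$ is a union of $8^n$ cubes of side length
$\ell(Q)/2<r$, and each of these has measure less than $\eps$.
\end{proof}

The second lemma controls the kernel away from a cube.

\begin{lemma}\label{lem:kernel}
For a cube $Q$, let $h_Q=\sup_{k\ge0}|Q_k|^{\frac\al n-1}\chi_{Q_k}$.
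Then
\begin{equation}\label{eqn:kernel}
|x-y|^{\al-n}\le8^nh_Q(y),\qquad x\in Q,\quad y\notin2Q,
\end{equation}
and
\begin{equation}\label{eqn:tails}
u(Q)^{\frac1q}\|h_Q\|_{L^{p'}(\sigma)}\le A,\qquad
\sigma(Q)^{\frac1{p'}}\|h_Q\|\le A.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in Q$ and $y\in Q_{k+1}\setminus Q_k$ with $k\ge1$, then
\[
|x-y|\ge\tfrac12(2^k-1)\ell(Q)\ge\tfrac18\ell(Q_{k+1}).
\]
This proves \eqref{eqn:kernel}. Bounding the supremum in $h_Q^{p'}$ by
a sum gives the first inequality in \eqref{eqn:tails}. The same
estimate for $h_Q^q$ gives the second in the strong type case. In the
weak type case, note that the non-empty sets $\{h_Q>t\}$, $t>0$, are
exactly the cubes $Q_k$. Hence
\[
\sigma(Q)^{\frac1{p'}}\|h_Q\|
=\sup_k\,\sigma(Q)^{\frac1{p'}}|Q_k|^{\frac\al n-1}u(Q_k)^{\frac1q}
\le[u,\sigma]_{A^\al_{p,q}}\le T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
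We may assume $A<\infty$, and it is enough to consider $f\ge0$. Fix
$m\ge1$, let $B$ be the ball of radius $m$ about the origin, and set
\[
Sf(x)=\chi_B(x)\int_B\min\big(|x-y|^{\al-n},m\big)f(y)\sigma(y)\,dy.
\]
Let $N$ be the supremum of $\|Sf\|$ over all $f\ge0$ with
$\|f\|_{L^p(\sigma)}=1$. By H\"older's inequality,
$N\le m\,u(B)^{1/q}\sigma(B)^{1/p'}<\infty$. By monotone convergence,
it suffices to prove $N\lesssim A$ uniformly in $m$.

Since $q/p>1$, we can fix $\eps\in(0,1)$, depending only on $n$ and
$q/p$, such that
\[
\theta:=\big((8^n\eps)^{q/p}+1-\eps\big)^{1/q}<1.
\]
Take $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$, and let $Q$ be the cube given
by Lemma~\ref{lem:cube} for $d\nu=f^p\sigma\,dx$.

If $x\in2Q$, split $f$ along $4Q$. By \eqref{eqn:kernel} for the cube
$2Q$ and H\"older's inequality,
\[
Sf(x)\le S(f\chi_{4Q})(x)+8^n\|h_{2Q}\|_{L^{p'}(\sigma)}.
\]
If $x\notin2Q$, split $f$ along $Q$. By \eqref{eqn:kernel} with $x$ and
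$y$ interchanged and H\"older's inequality,
\[
Sf(x)\le S(f\chi_{Q^c})(x)+8^n\sigma(Q)^{\frac1{p'}}h_Q(x).
\]
Thus $Sf\le F+G$, where
\begin{align*}
F&=\max\big(S(f\chi_{4Q}),\,S(f\chi_{Q^c})\big),\\
G&=8^n\max\big(\|h_{2Q}\|_{L^{p'}(\sigma)}\chi_{2Q},\,
\sigma(Q)^{\frac1{p'}}h_Q\big).
\end{align*}
By \eqref{eqn:max} and \eqref{eqn:tails}, $\|G\|\lesssim A$. By
\eqref{eqn:max} and the definition of $N$,
\[
\|F\|^q\le N^q\big(\nu(4Q)^{q/p}+\nu(Q^c)^{q/p}\big)\le\theta^qN^q.
\]

Let $\lambda=(1+\theta)/2$. Since
$F+G\le\max\big(F/\lambda,\,G/(1-\lambda)\big)$, a last application of
\eqref{eqn:max} gives
\[
\|Sf\|^q\le(\theta/\lambda)^qN^q+CA^q,
\]
where $C$ depends only on $n$, $p$ and $q$. Take the supremum over $f$.
As $\theta<\lambda$ and $N<\infty$, we conclude that $N\lesssim A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

By Theorem~\ref{thm:tail} and the symmetry \eqref{eqn:dual},
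Theorem~\ref{thm:mixed} is a consequence of the following estimate.

\begin{prop}\label{prop:mixed}
If $u\in A_\infty$, then
$T\lesssim[u,\sigma]_{A^\al_{p,q}}[u]_{A_\infty'}^{1/p'}$.
\end{prop}

\begin{proof}
Fix $Q$ with $u(Q)>0$. We begin with the usual packing estimate for the
Fujii--Wilson constant (cf.~\cite{HP,CM1}), applied to the cubes $Q_k$.
Put $Q_{-1}=\varnothing$. The sets $Q_k\setminus Q_{k-1}$ are disjoint
and have measure at least $|Q_k|/2$. If $k\le m$, then
$M(\chi_{Q_m}u)\ge u(Q_k)/|Q_k|$ on $Q_k$. Therefore,
\begin{equation}\label{eqn:pack}
\sum_{k=0}^mu(Q_k)\le2\int_{Q_m}M(\chi_{Q_m}u)\,dx
\le2[u]_{A_\infty'}u(Q_m).
\end{equation}

For $j\ge0$, let $J_j$ be the set of $k$ such that
$2^j\le u(Q_k)/u(Q)<2^{j+1}$. If $m\in J_j$, then \eqref{eqn:pack} shows
that $J_j$ has at most $4[u]_{A_\infty'}$ elements $k\le m$. Hence
$\#J_j\le4[u]_{A_\infty'}$, and so
\begin{align*}
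u(Q)^{\frac{p'}q}\sum_{k\ge0}|Q_k|^{(\frac\al n-1)p'}\sigma(Q_k)
&\le[u,\sigma]_{A^\al_{p,q}}^{p'}
\sum_{k\ge0}\Big(\frac{u(Q)}{u(Q_k)}\Big)^{\frac{p'}q}\\
&\le4[u,\sigma]_{A^\al_{p,q}}^{p'}[u]_{A_\infty'}
\sum_{j\ge0}2^{-jp'/q}. \qedhere
\end{align*}
\end{proof}

\section{Logarithmic bump conditions}\label{sec:bump}

In this section we use $K_\Phi$ in the form
\begin{equation}\label{eqn:K}
K_\Phi=\sup_Q|Q|^{\frac\al n-1}\sigma(Q)^{\frac1{p'}}
\cdot|Q|^{\frac1q}\|u^{\frac1q}\|_{\Phi,Q}.
\end{equation}
By Theorem~\ref{thm:tail} and \eqref{eqn:dual}, the next result proves
Theorem~\ref{thm:bump}.

\begin{prop}\label{prop:log}
If $\Phi(t)\ge t^q\log(e+t)^\beta$ with $\beta>q/p'$, then
$T\lesssim K_\Phi$.
\end{prop}

\begin{proof}
Considering $t\le s$ and $t>s$ separately, we see that
\[
t^q\le s^q+\Phi(t)\log(e+s)^{-\beta},\qquad s,t\ge0.
\]
Fix $Q$ and $k\ge0$, and let $\lambda>\|u^{1/q}\|_{\Phi,Q_k}$. Take
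$t=u(x)^{1/q}/\lambda$ and $s=2^{kn/(2q)}$, and integrate over $Q$.
Since $|Q|=2^{-kn}|Q_k|$ and $\int_Q\Phi(u^{1/q}/\lambda)\,dx\le|Q_k|$,
\[
\frac{u(Q)}{\lambda^q}
\le|Q_k|\Big(2^{-kn/2}+\log\big(e+2^{kn/(2q)}\big)^{-\beta}\Big)
\lesssim\frac{|Q_k|}{(k+1)^\beta}.
\]
Let $\lambda$ decrease to $\|u^{1/q}\|_{\Phi,Q_k}$. By \eqref{eqn:K},
\[
u(Q)^{\frac1q}|Q_k|^{\frac\al n-1}\sigma(Q_k)^{\frac1{p'}}
\lesssim K_\Phi\,(k+1)^{-\beta/q}.
\]
Raise this to the power $p'$ and sum in $k$. The series converges
because $\beta p'/q>1$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:mixed}
and~\ref{thm:bump}.

\medskip

We close with general Young functions, which are not needed for the
results above. Let $\bar\Phi(t)=\sup_{s>0}(st-\Phi(s))$. The condition
in the next proposition is the one introduced in \cite{CM2}. The proof
is the level set argument for P\'erez's maximal theorem~\cite{P95},
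restricted to the cubes $Q_k$, so that no covering lemma is required.

\begin{prop}\label{prop:young}
Let $1<p<q<\infty$ and $r=p'/q'$. If $\Phi$ is a Young function such
that
\begin{equation}\label{eqn:B}
\int_1^\infty\frac{\bar\Phi(s)^r}{s^{p'}}\frac{ds}s<\infty,
\end{equation}
then $T\lesssim K_\Phi$, with a constant that also depends on $\Phi$.
\end{prop}

\begin{proof}
Fix $Q$ with $u(Q)>0$, and let $g=u^{1/q'}\chi_Q$ and
$t_k=\|g\|_{\bar\Phi,Q_k}$. Choose $c>0$ with $\bar\Phi(c)\le\frac12$,
and define
\[
H(t)=\int_{\{g>ct\}}\bar\Phi(g/t)\,dx.
\]
If $t<t_k$, then
$|Q_k|<\int_{Q_k}\bar\Phi(g/t)\,dx\le\frac12|Q_k|+H(t)$, and so
$|Q_k|\le2H(t)$. Summing a geometric series, we get
$\sum_{k:\,t_k>t}|Q_k|^r\lesssim H(t)^r$. Hence, by Minkowski's
integral inequality and the substitution $s=g(x)/t$,
\begin{align*}
\sum_{k\ge0}|Q_k|^rt_k^{p'}
&\lesssim\int_0^\infty H(t)^r\,t^{p'}\frac{dt}t\\
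&\le\bigg(\int_Q\Big(\int_0^{g(x)/c}\bar\Phi(g(x)/t)^r\,t^{p'}
\frac{dt}t\Big)^{\frac1r}dx\bigg)^r\\
&=u(Q)^r\int_c^\infty\frac{\bar\Phi(s)^r}{s^{p'}}\frac{ds}s.
\end{align*}
On the other hand, the inequality $st\le\Phi(s)+\bar\Phi(t)$ gives
\[
u(Q)=\int_{Q_k}u^{\frac1q}g\,dx
\le2|Q_k|\,\|u^{\frac1q}\|_{\Phi,Q_k}\,t_k.
\]
Together with \eqref{eqn:K}, this yields
\[
u(Q)|Q_k|^{\frac\al n-1}\sigma(Q_k)^{\frac1{p'}}
\le2K_\Phi|Q_k|^{\frac1{q'}}t_k.
\]
Take the $\ell^{p'}$ norm in $k$ and divide by $u(Q)^{1/q'}$.
\end{proof}

\begin{remark}
Suppose $\bar\Phi\in B_{q'}$, that is,
$\int_1^\infty\bar\Phi(s)s^{-q'}\frac{ds}s<\infty$. Since $\bar\Phi$ is
non-decreasing, $\bar\Phi(s)s^{-q'}$ is bounded for $s\ge1$. As $r>1$,
\eqref{eqn:B} follows. Theorem~\ref{thm:tail},
Proposition~\ref{prop:young} and \eqref{eqn:dual} therefore give
Conjectures 1.8 and 1.13 of \cite{CM1} for all $p<q$, as was first
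shown in \cite{CM2}.
\end{remark}

\end{document}
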